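\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Completely gauge invariant models of any rank, derivative order and degree of interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baker and Kuzmin found that linearized Gauss-Bonnet gravity is the only model quadratic in second derivatives of a symmetric rank two potential whose Lagrangian, equation of motion and energy-momentum tensor are all gauge invariant. We solve the same problem for interacting Lagrangians of any derivative order, in any dimension $D\ge3$, and for any finite set of potentials whose Young diagrams have at least two columns. The solutions are the wedge products of curvature forms, up to the divergence of a gauge invariant vector. This remains true if the energy-momentum tensor may be improved and need only be invariant modulo the equation of motion. For a symmetric potential of rank $s$ we count the models of every degree and classify the identically conserved, gauge invariant, parity even rank two tensors. For $D\ge 4$ there are $\binom{\lfloor s/2\rfloor+1}{2}$ parity even quadratic models, so Gauss-Bonnet uniqueness persists at spin 3 and fails from spin 4 onwards. When the potentials interact with regular matter, complete gauge invariance forces every coupling to be removable by a field redefinition.
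\end{abstract}

\section{Motivation}

A gauge theory can have an invariant equation of motion without having an invariant energy density. Baker and Kuzmin \cite{BK} call a model \emph{completely gauge invariant} if gauge transformations leave unchanged its Lagrangian density, its equation of motion and its energy-momentum tensor. These three objects are tied together by Noether's theorem. Write the variation of the Lagrangian as $\delta\cL=E\cdot\delta\Phi+\partial_\mu\Theta^\mu(\delta\Phi)$, where $E$ is the Euler-Lagrange expression of the fields $\Phi$. The Noether identity for translations is then
\begin{equation}
\partial_\mu (T_C)^\mu{}_\nu=E\cdot\partial_\nu\Phi,\qquad
(T_C)^\mu{}_\nu=\delta^\mu_\nu\cL-\Theta^\mu(\partial_\nu\Phi). \label{noether}
\end{equation}

The Lagrangians of \cite{BK} are quadratic in $N$th derivatives of a potential of rank $M$. With the Bessel-Hagen improvement \cite{BH} of $T_C$, complete gauge invariance selects electrodynamics for $N=M=1$ and linearized Gauss-Bonnet gravity for $N=M=2$. The case $N=M>2$ was left for future work. Higher spin curvature Lagrangians were later studied from this point of view in \cite{BBR,B2}, but the completely gauge invariant ones were not classified.

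There are well known obstructions to an invariant energy-momentum tensor above spin 1 \cite{WW,MS,DW,BCM}. The closest to our problem is due to Hobson, Barker and Lasenby \cite{HBL1,HBL2}. They exclude all local covariant improvements for the Fierz-Pauli model and for regular curvature-squared models of a free spin-2 field in $D=4$. They also observe that the tensor of \cite{BK} vanishes in that dimension. These obstructions rely on a propagating massless field, a nontrivial surface charge or a regular kinetic operator, and the Gauss-Bonnet model has none of them. One could therefore hope to give it dynamics, through self-interactions or couplings to other fields, while keeping it completely gauge invariant.

The purpose of this article is to decide that question and to list all the models. Part of the task is to find the gauge invariant Lagrangians with identically vanishing equation of motion. For a single spin-2 field this was done by Cnockaert and Henneaux \cite{CH}, who showed that derivatives of the curvature add nothing to the known Lovelock terms \cite{Lov}. Related invariant Poincar\'e lemmas, below the top form degree, are known for two-column and spin-3 fields \cite{BBC}. We need the top form degree for arbitrary Young diagrams, and we obtain it by a different method.

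\section{A Classification Of Completely Gauge Invariant Models}

We work in Minkowski spacetime of dimension $D\ge3$. The symbol $h$ stands for a finite set of bosonic potentials. Each has the symmetry of a Young diagram $Y=(Y_1,Y_2,\dots)$ with fewer than $D$ rows and $s=Y_1\ge2$ columns. It is antisymmetric in each column and has no trace constraint. The gauge variation $\delta_\xi h$ is a sum of Young projections of $\partial\xi$, with arbitrary tensors $\xi$ and with the derivative in any index position.

The curvature is $R=d_1\cdots d_sh$, where $d_i$ is the curl on the $i$th column \cite{dWF,BB}. Its diagram is $\bar Y=(s,Y_1,Y_2,\dots)$. Let $r\ge2$ be the height of the last, and shortest, column of $\bar Y$. For a symmetric potential $r=2$. Treating the indices of that column as form indices gives $r$-forms
\[
\Omega^I=d\omega^I,\qquad \omega=d_1\cdots d_{s-1}h,
\]
where $I$ labels the potential and the remaining indices. A \emph{Lovelock density} is a sum of terms
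\begin{equation}
\cL\,d^Dx=c\wedge\Omega^{I_1}\wedge\dots\wedge\Omega^{I_k},\qquad q=r_1+\dots+r_k\le D, \label{lovelock}
\end{equation}
with $k\ge1$ and $c$ a constant $(D-q)$-form. These densities form a finite dimensional space.

We also allow finitely many bosonic matter fields $\phi$, with $\delta_\xi\phi=0$. A \emph{local function} is a formal power series in $\Phi=(h,\phi)$ and its derivatives, with constant coefficients and finitely many terms of each degree in $\Phi$. A Lagrangian is a Lorentz invariant and exactly gauge invariant local function such that $\cL$ and $E=(E_h,E_\phi)$ vanish at $\Phi=0$. Since $\delta_\xi h$ is field independent, $E$ is gauge invariant as well.

Let $\cI$ be the ideal of local functions that agree, through any prescribed degree, with a finite sum $\sum c^\alpha\cdot\partial_\alpha E$. Here $\alpha$ is a multi-index and the $c^\alpha$ are local functions. Throughout, ``on shell'' means modulo $\cI$. An \emph{energy-momentum tensor} is any
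\begin{equation}
T^\mu{}_\nu=(T_C)^\mu{}_\nu+\partial_\rho U^{[\mu\rho]}{}_\nu+t^\mu{}_\nu,\qquad t^\mu{}_\nu\in\cI, \label{emt}
\end{equation}
with $U$ local. This includes the Belinfante and Bessel-Hagen tensors, and neither symmetry nor covariance is required. By the algebraic Poincar\'e lemma \cite{BBH}, an identically conserved current without constant term is a superpotential $\partial_\rho U^{[\mu\rho]}$, so the choice of $\Theta$ does not matter. The model is completely gauge invariant if $\delta_\xi T=0$ for some tensor (\ref{emt}). It is \emph{completely gauge invariant on shell} if, for some tensor (\ref{emt}), the coefficient of each $\partial_\alpha\xi$ in $\delta_\xi T$ lies in $\cI$.

The main result needs no assumption on the kinetic term.

\begin{theorem}\label{main}
For a Lagrangian depending only on $h$, the following are equivalent:
\begin{enumerate}
\item[(a)] the model is completely gauge invariant on shell;
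\item[(b)] $E$ vanishes identically;
\item[(c)] $\cL$ is a Lovelock density plus $\partial_\mu K^\mu$, with $K^\mu$ gauge invariant;
\item[(d)] the model is completely gauge invariant.
\end{enumerate}
Moreover, up to a superpotential with gauge invariant $U$, every identically conserved gauge invariant current is a polynomial in undifferentiated curvatures whose terms have $q<D$.
\end{theorem}

For a symmetric potential the models can be counted. We write $S_\lambda$ for the irreducible $GL(D)$ representation with diagram $\lambda$. An expression is parity even if it is built with $\eta_{\mu\nu}$ alone, and parity odd if it contains one Levi-Civita tensor.

\begin{theorem}\label{count}
Let $h$ be one symmetric potential of rank $s\ge2$, let $D\ge2k$, and let $m_\lambda$ be the multiplicity of $S_\lambda$ in $\Sym^k S_{(s-1,s-1)}$.
\begin{enumerate}
\item[(a)] The number of independent parity even Lovelock densities of degree $k$ is $\sum m_\lambda$, taken over diagrams with $2k$ rows, all of odd length. Parity odd ones require $D=2k$, and their number is $\sum m_\lambda$, taken over diagrams with all rows of even length.
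\item[(b)] For $D>2k$, the identically conserved parity even tensors $T^{\mu\nu}$ of degree $k$ in the undifferentiated curvature are symmetric. The trace maps them bijectively onto the parity even densities in (a).
\item[(c)] For $N=M=s$ and $D\ge4$ there are exactly $\binom{\lfloor s/2\rfloor+1}{2}$ independent parity even completely gauge invariant models, given in (\ref{Lij}). For $D=4$ there are in addition $\binom{\lceil s/2\rceil+1}{2}$ parity odd ones.
\end{enumerate}
\end{theorem}

Models with matter are treated in Theorem \ref{matter} of Section \ref{secmatter}.

\subsection{Derivation of the gauge invariants}\label{secinv}

The questions in Sections \ref{secinv}--\ref{secsym} are linear, so we may use complex coefficients and take real parts at the end. Put $V=\bC^D$, with momenta in $V^*$. We use two standard tools.

\emph{Bott's theorem} \cite[Ch.~4]{Wey}. An irreducible homogeneous bundle on a manifold of flags in $V^*$ is labelled by a weight $(\lambda_1,\dots,\lambda_D)$. In our convention $S_\alpha(U^*)\otimes S_\beta(U^\perp)$, on the Grassmannian of subspaces $U\subset V^*$, has weight $(\alpha,\beta)$. There is no cohomology if two of the numbers $\lambda_i-i$ coincide. Otherwise the cohomology lies in a single degree, equal to the number of pairs $i<j$ with $\lambda_i-i<\lambda_j-j$. If that number is zero, the sections form $S_\lambda V$.

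\emph{Castelnuovo-Mumford regularity} \cite[Ch.~4]{Eis}. A finitely generated graded module $\cN$ over a polynomial ring has $\reg\cN\le m$ if its local cohomology satisfies $H^i_{\mathfrak m}(\cN)_n=0$ for $n+i>m$. Equivalently, the $i$th term of its minimal free resolution is generated in degrees at most $m+i$. A finite dimensional graded submodule lies in degrees at most $\reg\cN$. If multiplication by a linear form $x$ has finite dimensional kernel, then $\reg(\cN/x\cN)\le\reg\cN$.

Consider one potential. The linear expressions $J(\partial)\cdot h$, with $J(p)\in S_YV$ polynomial, form a free $\bC[p]$-module $\cF$, graded by the number of derivatives. Such an expression is gauge invariant exactly when the contraction of $p$ with each index of $J(p)$ vanishes. For $p\neq0$ this says that $J(p)\in S_Y(p^\perp)$. The linear invariants therefore form the submodule
\begin{equation}
\cM=\bigoplus_n H^0\big(\mathbb P(V^*),\,S_Y(p^\perp)\otimes\mathcal O(n)\big). \label{module}
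\end{equation}
The bundle has weight $(n,Y_1,\dots,Y_{D-1})$. By Bott's theorem $\cM_n=0$ for $n<s$, and $\cM_s=S_{\bar Y}V$. Being irreducible, $\cM_s$ is spanned by the components of $R$. Cohomology in degree $i\ge1$ requires $n+i<Y_i\le s$. This cohomology is $H^{i+1}_{\mathfrak m}(\cM)_n$, while $H^0_{\mathfrak m}$ and $H^1_{\mathfrak m}$ vanish for the module of all sections. Hence
\begin{equation}
\reg\cM\le s. \label{reg}
\end{equation}

In particular $\cM$ is generated by $\cM_s$, so the linear invariants are the combinations of $R$ and its derivatives. Gauge transformations translate the derivatives of $h$ at a point along a linear subspace. It follows that the invariant local functions are the functions of $R$, $\phi$ and their derivatives.

\subsection{Derivation of the constraint on the equation of motion}\label{seceom}

Let $R^\dagger$ be the formal adjoint of the curvature operator. It has constant coefficients, and each of its terms has at least two derivatives.

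\begin{lemma}\label{key}
If a model, with or without matter, is completely gauge invariant on shell, then
\begin{equation}
\partial_\nu E_h=R^\dagger w_\nu\qquad\text{with } w_\nu\in\cI. \label{constraint}
\end{equation}
\end{lemma}

\begin{proof}
Take the divergence of (\ref{emt}), use (\ref{noether}) and apply $\delta_\xi$. Since $E$ and $\phi$ are invariant,
\[
E_h\cdot\partial_\nu\delta_\xi h=\partial_\mu\,\delta_\xi(T-t)^\mu{}_\nu .
\]
The coefficients of $\delta_\xi T$ lie in $\cI$ by assumption, and those of $\delta_\xi t$ lie in $\cI$ because $E$ is invariant. So $\delta_\xi(T-t)$ is an $\cI$-valued linear function of the derivatives of $\delta_\xi h$. At each derivative order, extend this function by zero on a complement of the pure gauge subspace. This gives
\[
\delta_\xi(T-t)^\mu{}_\nu=\sum_\alpha v^{\mu\alpha}_\nu\cdot\partial_\alpha\delta_\xi h,\qquad v^{\mu\alpha}_\nu\in\cI .
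\]

Let $\epsilon$ be an arbitrary field of the same type as $h$. The left side of
\[
\partial_\mu\Big(\sum_\alpha v^{\mu\alpha}_\nu\cdot\partial_\alpha\epsilon\Big)-E_h\cdot\partial_\nu\epsilon
=\sum_\beta w^\beta_\nu\cdot\partial_\beta R(\epsilon)
\]
has coefficients in $\cI$ and vanishes when $\epsilon$ is pure gauge. By Section \ref{secinv} it can be written as on the right. The $w^\beta_\nu$ are constant linear combinations of the coefficients on the left, so they lie in $\cI$. All sums are finite in each field degree. The Euler-Lagrange derivative with respect to $\epsilon$ is (\ref{constraint}), with $w_\nu=\sum_\beta(-\partial)_\beta w^\beta_\nu$.
\end{proof}

We can now prove that (a) implies (b) in Theorem \ref{main}. Suppose that $E=E_h\ne0$. Let $j\ge1$ be the lowest field degree in any component of $E$, and let $e$ be the part of degree $j$. The degree $j$ part of an element of $\cI$ has the form $b(\partial)e$, where $b$ has constant coefficients. Thus (\ref{constraint}) gives
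\begin{equation}
\partial_\nu e=R^\dagger b_\nu(\partial)\,e. \label{lowest}
\end{equation}
Let $n$ be the least total number of derivatives in a term of $e$. Since $\partial_\nu$ is injective on polynomials of positive field degree, the left side has a nonzero part with $n+1$ derivatives. Every term on the right has at least $n+2$. This contradiction proves that $E=0$.

Derivative counting is also the basis of \cite{HBL2}, where it is applied to the current of a homogeneous quadratic action. Applying it to (\ref{constraint}) removes the need for homogeneity, linearity and regularity. We used only the invariance of $E$, so the conclusion also excludes the Fierz-Pauli Lagrangian with any curvature terms added.

The argument shows why electrodynamics is different. There $R^\dagger$ has only one derivative, and the identity $\partial_\rho E^\rho=0$ gives $\partial_\nu E^\mu=\partial_\rho(\delta^\rho_\nu E^\mu-\delta^\mu_\nu E^\rho)$. The constraint (\ref{constraint}) then holds for every gauge invariant Lagrangian.

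\subsection{Derivation for arbitrary $N$ and $M$ (linearized Lovelock models)}

Split a gauge invariant expression into parts of fixed degree in each potential and fixed total number of derivatives. Polarize a part of degree $k$ into a multilinear expression in independent potentials $h_1,\dots,h_k$, with momenta $p_1,\dots,p_k$. The result is a homogeneous element of
\[
\cN=\cM_1\otimes_\bC\dots\otimes_\bC\cM_k\ \subset\ \mathcal G=\cF_1\otimes_\bC\dots\otimes_\bC\cF_k ,
\]
where the subscripts now label the potentials. These are modules over $\bC[p_1,\dots,p_k]$. Expressions in undifferentiated curvatures have the lowest possible degree, $\bar s=s_1+\dots+s_k$. The total derivative is multiplication by $P=p_1+\dots+p_k$. The Euler-Lagrange expression vanishes exactly when the polarization vanishes on $P=0$.

We first remove the derivatives of curvatures. The argument is of the kind used to bound the regularity of tensor products \cite{EHU}.

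\begin{lemma}\label{noderiv}
Let $f$ and $T^\mu$ be elements of $\cN$ of degree $n>\bar s$. If $f$ vanishes on $P=0$, then $f=P_\mu K^\mu$ with $K^\mu\in\cN$. If $P_\mu T^\mu=0$, then $T^\mu=P_\nu U^{[\mu\nu]}$ with $U^{[\mu\nu]}\in\cN$.
\end{lemma}

\begin{proof}
The tensor product of the minimal resolutions of the $\cM_i$ resolves $\cN$, so (\ref{reg}) gives $\reg\cN\le\bar s$. Number the components of $P$ from $1$ to $D$, and put $\cN^{(j)}=\cN/(P_1,\dots,P_j)\cN$. Consider the maps
\begin{equation}
P_{j+1}:\cN^{(j)}\to\cN^{(j)}\quad(0\le j<D),\qquad\quad \cN^{(D)}\to\mathcal G/(P_1,\dots,P_D)\mathcal G . \label{maps}
\end{equation}

Localize at a point where some $p_i\ne0$. By (\ref{module}), $\cM_i$ is a free direct summand of $\cF_i$ there. Use $P$ and the momenta $p_l$ with $l\ne i$ as coordinates. Then $\cN$ is locally a sum of copies of $\bC[P]\otimes\bigotimes_{l\ne i}\cM_l$. Each copy is included in a corresponding summand $\bC[P]\otimes\bigotimes_{l\ne i}\cF_l$ of $\mathcal G$. All the maps (\ref{maps}) are therefore injective at this point. Their kernels are supported at the origin, and so are finite dimensional.

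By induction $\reg\cN^{(j)}\le\bar s$ for every $j$. Hence all the maps (\ref{maps}) are injective in degrees above $\bar s$. For the last map this is the first assertion.

For the second, suppose that $T^\mu=0$ for $\mu>j$. Then $P_jT^j=0$ in $\cN^{(j-1)}$, with no sum on $j$. It follows that $T^j=\sum_{\nu<j}P_\nu U^{j\nu}$. Subtracting the corresponding superpotential removes $T^j$ and otherwise changes only components with $\mu<j$. Descending from $j=D$ removes all of $T^\mu$.
\end{proof}

It remains to treat undifferentiated curvatures. We test on plane waves and use a determinantal ideal, as is done for null Lagrangians in \cite{BCO,Mur}.

\begin{lemma}\label{wedge}
If $f\in\cN$ has degree $\bar s$ and vanishes on $P=0$, then $f$ is a linear combination of components of the forms $\Omega_1^{I_1}\wedge\dots\wedge\Omega_k^{I_k}$. In particular $f=0$ if $q>D$.
\end{lemma}

\begin{proof}
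For $k=1$ there is nothing to prove, so let $k\ge2$. For one potential and a basis $u_1,\dots,u_D$ of $V^*$, put
\[
R(u)=\bigotimes_{\text{columns of }\bar Y}u_1\wedge\dots\wedge u_\ell ,
\]
where $\ell$ is the height of the column. These highest weight tensors span the space of curvatures. Up to scale, $R(u)$ depends only on the flag of subspaces $\langle u_1,\dots,u_\ell\rangle$. The smallest of these is $U=\langle u_1,\dots,u_r\rangle$.

The tensor $R(u)$ is the curvature amplitude of the plane wave with momentum $u_1$ and polarization $\bigotimes u_2\wedge\dots\wedge u_\ell$. A unimodular change of basis in $U$ leaves $R(u)$ unchanged. Thus \emph{every} nonzero vector of $U$ is the momentum of a plane wave with this same curvature amplitude.

Evaluation on such tensors identifies $f$ with a section of a line bundle $\cB$, of weights $\bar Y_1,\dots,\bar Y_k$, on the product $X$ of the $k$ flag manifolds. The section vanishes wherever there are nonzero $p_i\in U_i$ with $\sum p_i=0$. Let $\cU=\bigoplus U_i$, a bundle of rank $q$, and let $Z\subset X$ be the locus where $\cU\to V^*$ is not injective. In terms of the bases, $Z$ is the locus where a generic $D\times q$ matrix has a kernel. The pairs consisting of a matrix and a nonzero kernel vector form an irreducible variety. The pairs whose kernel vector has all $k$ blocks nonzero are therefore dense, and $f$ vanishes on all of $Z$. If $q>D$, then $Z=X$ and $f=0$.

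Let $q\le D$. The maximal minors of a generic matrix generate a prime ideal, which is resolved by the Eagon-Northcott complex \cite[Ch.~6]{Wey}. The sheaf of sections of $\cB$ vanishing on $Z$ thus has a resolution with terms
\[
\mathcal E_j=\Lambda^{q+j}V\otimes\Sym^j\cU\otimes\det\cU\otimes\cB,\qquad 0\le j\le D-q .
\]
The section $f$ lifts to a section of $\mathcal E_0$ if $H^j(X,\mathcal E_j)=0$ for all $j\ge1$.

To check this, decompose $\Sym^j\cU$ into products of $\Sym^{j_i}U_i$ with $\sum j_i=j$. Tensoring with $\det U_i$ deletes the last column of $\bar Y_i$. The weight on the $i$th factor is therefore
\[
(\underbrace{s-1,\dots,s-1,\ s-1-j_i}_{r\text{ entries}},\ y_{r+1},\dots,y_D),\qquad y_l\le s-1 ,
\]
where $s=s_i$, $r=r_i$, and the $y_l$ are the remaining row lengths of $\bar Y_i$. By Bott's theorem, cohomology in degree $a\ge1$ requires $s-1-j_i-r<y_{r+a}-r-a$, and hence $a<j_i$. By the K\"unneth formula, the cohomology of $\mathcal E_j$ for $j\ge1$ lies in degrees below $j$, as required.

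A section of $\mathcal E_0$ is an element of $\Lambda^qV$ with coefficients that are multilinear in the undeleted columns. The map to $\cB$ evaluates $\Lambda^qV$ on the wedge product of the $k$ deleted columns. This is the asserted form of $f$.
\end{proof}

Identifying the independent copies of each potential, Lemmas \ref{noderiv} and \ref{wedge} show that (b) implies (c). The Lovelock density in (c) is unique, because it is the part of $\cL$ without derivatives of curvatures.

To show that (c) implies (d), write the variation of the form (\ref{lovelock}) as $\delta\Omega^I\wedge\Pi_I$. The forms $\Pi_I$ are closed, so the variation equals $d(\delta\omega^I\wedge\Pi_I)$. For a constant vector $a$ we have $a^\nu\partial_\nu\omega^I=\iota_a\Omega^I+d\iota_a\omega^I$. The last term contributes only the superpotential $d(\iota_a\omega^I\wedge\Pi_I)$ to (\ref{noether}). Dropping it leaves the gauge invariant current
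\begin{equation}
a^\nu T^\mu{}_\nu\,\iota_{\partial_\mu}d^Dx
=\iota_a(\cL\,d^Dx)-\iota_a\Omega^I\wedge\Pi_I
=(\iota_ac)\wedge\Omega^{I_1}\wedge\dots\wedge\Omega^{I_k}. \label{T}
\end{equation}
Since $dx^\nu\wedge\iota_{\partial_\nu}c=(D-q)c$, its trace is
\begin{equation}
T^\mu{}_\mu=(D-q)\cL . \label{trace}
\end{equation}
The term $\partial_\mu K^\mu$ contributes $\delta^\mu_\nu\partial_\rho K^\rho-\partial_\nu K^\mu$, which is also invariant. This proves (d), and (d) obviously implies (a).

For a symmetric potential, (\ref{T}) is a Bessel-Hagen current. The variation $\delta h_{\mu_1\dots\mu_s}=a^\nu(\partial_\nu h_{\mu_1\dots\mu_s}-\sum_i\partial_{\mu_i}h_{\mu_1\dots\nu\dots\mu_s})$ gives exactly $\delta\omega^I=\iota_a\Omega^I$. For $s=2$ it is the Christoffel symbol variation of \cite{BK}, up to sign.

Finally, let $T^\mu$ be any identically conserved invariant current. By Lemma \ref{noderiv} we may assume that its polarization has degree $\bar s$. The terms of $\sum_ip_{i\mu}T^\mu=0$ have different degrees in the individual momenta, so each vanishes separately. On the curvatures $R(u)$, the vector $T^\mu$ therefore annihilates every $U_i$. If $q\ge D$, generic subspaces $U_i$ span $V^*$, and $T^\mu=0$. This completes the proof of Theorem \ref{main}.

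\subsection{Derivation for symmetric potentials (higher spin Gauss-Bonnet)}\label{secsym}

We now prove Theorem \ref{count}. We use the Cauchy formula, by which the polynomials on $D\times m$ matrices are $\bigoplus_\kappa S_\kappa V\otimes S_\kappa\bC^m$. For $m\le D$, the ideal of the matrices of rank below $m$ is the sum over diagrams $\kappa$ with exactly $m$ rows \cite{Wey}. We also use the fact that $S_\kappa V$ has one $SO(D)$ invariant if $\kappa_1,\dots,\kappa_D$ all have the same parity, and none otherwise. This invariant is parity even for even rows and parity odd for odd rows \cite{GW}.

\emph{Part (a).} A plane wave with polarization $z^{\otimes s}$ has curvature amplitude $(p\wedge z)^{\otimes s}$. A polynomial of degree $k$ in $R$ is thus the same as a polynomial in the matrix $(p_1,z_1,\dots,p_k,z_k)$ with two properties. It is symmetric in the $k$ pairs of columns, and it is multiplied by $(\det g)^s$ when $g\in GL(2)$ acts on one pair.

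The Lovelock densities are exactly those polynomials that vanish on matrices of rank below $2k$. Indeed, a wedge product vanishes there. Conversely, such a polynomial vanishes on $P=0$, so Lemma \ref{wedge} applies. The Lovelock densities therefore form the components $S_\kappa V$ with $2k$ rows.

Write $\kappa=\lambda+(1^{2k})$, so that $S_\kappa\bC^{2k}=\det\otimes S_\lambda\bC^{2k}$. A permutation of pairs has determinant one, so removing the factor $\det$ just replaces $s$ by $s-1$ in the two properties above. The multiplicity of $S_\kappa V$ is hence $m_\lambda$. The rows of $\kappa$ are all even when $\lambda$ has $2k$ odd rows. All $D$ rows of $\kappa$ are odd when $D=2k$ and $\lambda$ has even rows. This proves (a).

\emph{Part (b).} As shown above, a conserved current satisfies $T^\mu u_\mu=0$ whenever $u$ lies in the span of the $p_i$ and $z_i$. Such matrices $(p_1,\dots,z_k,u)$ are dense among those of rank at most $2k$. So $T^\mu u_\mu$ lies in components with $2k+1$ rows. By Pieri's rule these have shape $(\kappa,1)$, and there is one for each component $S_\kappa V$ in part (a).

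The second index of $T^{\mu\nu}$ adds one more box. A parity even tensor needs a diagram with even rows, so that diagram must be $(\kappa,2)$ with $\kappa$ even. The number of independent tensors is therefore at most the number of parity even densities. Conversely, by complete reducibility the coefficients $c$ of a parity even density can be chosen covariantly under the full Lorentz group. Then (\ref{T}) is a conserved parity even tensor with trace $(D-2k)\cL$. This proves the bijection.

An antisymmetric part of $T^{\mu\nu}$ would give an $O(D)$ invariant in $S_\kappa V\otimes\Lambda^2V$ with $\kappa$ even. Every diagram in that product has two odd rows, so $T^{\mu\nu}$ is symmetric.

\emph{Part (c).} For $N=M=s$ an invariant Lagrangian is quadratic in the undifferentiated curvature. By Theorem \ref{main}, the models are the Lovelock densities with $k=2$. With $n=s-1$, the Littlewood-Richardson rule for two rectangles \cite{Oka} gives
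\[
S_{(n,n)}\otimes S_{(n,n)}=\bigoplus_{n\ge a\ge b\ge0}S_{(n+a,\,n+b,\,n-b,\,n-a)} .
\]
There are $\lfloor s/2\rfloor$ values of $a$ with $n+a$ odd, and $\lceil s/2\rceil$ with $n+a$ even. By (a), the numbers in (c) are upper bounds. We now construct that many models.

The curvature has $s$ antisymmetric index pairs. Keep two of them, $\mu\nu$ and $\alpha\beta$, and choose $i+j$ disjoint couples among the other pairs. Contract $i$ of these couples as one forms the Ricci scalar from the Riemann tensor, and $j$ of them as one forms the Ricci tensor. Call the result $R_{\mu\nu\alpha\beta A}$, where $A$ collects the other free indices. Put $R_{\nu\beta A}=\eta^{\mu\alpha}R_{\mu\nu\alpha\beta A}$ and $R_A=\eta^{\nu\beta}R_{\nu\beta A}$, and define
\begin{equation}
\cL_{ij}=\tfrac14\big(R_{\mu\nu\alpha\beta A}R^{\mu\nu\alpha\beta A}-4R_{\mu\nu A}R^{\mu\nu A}+R_AR^A\big),
\quad i,j\ge0,\quad i+j<\lfloor s/2\rfloor . \label{Lij}
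\end{equation}
The bracket is a contraction with the generalized Kronecker delta of rank four, so $\cL_{ij}$ is a Lovelock density.

To check independence, take orthonormal complex covectors $f_1,\dots,f_4$. Evaluate the polarization of $\cL_{ij}$ on the curvatures $B^{\otimes s}$ and $B'^{\otimes s}$, where
\[
B=f_1\wedge f_2,\qquad B'=(\cos\theta\,f_1+\sin\theta\,f_3)\wedge(\cos\chi\,f_2+\sin\chi\,f_4).
\]
The result is a nonzero multiple of
\[
\sin^2\theta\,\sin^2\chi\;(\cos^2\theta+\cos^2\chi)^j\,(\cos\theta\cos\chi)^{s-2-2i-2j},
\]
and these functions are linearly independent.

In $D=4$, keep only one pair, take the same traces on the other $s-1$ pairs, and form $\epsilon^{\mu\nu\alpha\beta}R_{\mu\nu|A}R_{\alpha\beta|}{}^{A}$ for $i+j<\lceil s/2\rceil$. Evaluation gives nonzero multiples of the independent functions
\[
\sin\theta\,\sin\chi\;(\cos^2\theta+\cos^2\chi)^j\,(\cos\theta\cos\chi)^{s-1-2i-2j}.
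\]
Both upper bounds are attained, which completes the proof of Theorem \ref{count}.

For $\cL_{ij}$ the current (\ref{T}) is a contraction with the generalized Kronecker delta of rank five. Expanded, it reads
\begin{equation}
T^{\mu\nu}=-R^{\mu\rho\lambda\sigma A}R^\nu{}_{\rho\lambda\sigma A}+2R_{\rho\sigma A}R^{\mu\rho\nu\sigma A}+2R^{\mu\lambda A}R^\nu{}_{\lambda A}-R_AR^{\mu\nu A}+\eta^{\mu\nu}\cL_{ij}. \label{Tij}
\end{equation}
For $s=2$ the label $A$ is absent, and (\ref{Lij}) and (\ref{Tij}) are the model of \cite{BK}. For $s=2,3,4,5,6,7$ the numbers of parity even models are $1,1,3,3,6,6$.

\subsection{Derivation for models with matter (decoupling)}\label{secmatter}

With matter present $E_h$ need not vanish, since substituting $\phi\to\phi+f(R,\phi)$ in a matter Lagrangian creates apparent couplings. We show that under standard conditions all admissible couplings come from redefining the matter fields.

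Define $\cI_\phi$ in the same way as $\cI$, using only $E_\phi$. Let $\cI_0$ be the ideal generated by the linearized matter equations and their derivatives. We assume:
\begin{enumerate}
\item[(i)] the quadratic part of $\cL$ does not mix $h$ with $\phi$;
\item[(ii)] the lowest degree part of every element of $\cI_\phi$ lies in $\cI_0$;
\item[(iii)] a linear expression whose gradient lies in $\cI_0$ itself lies in $\cI_0$.
\end{enumerate}
Condition (ii) follows from the usual regularity condition \cite{BBH}, that $\cI_\phi$ is generated by equations with independent linear parts, because those equations can then be used as coordinates. Condition (iii) excludes constant modes, such as the field strength of a $(D-1)$-form. Both hold for Klein-Gordon and Proca fields, and for Maxwell and Yang-Mills fields with gauge invariant couplings. Nothing is assumed about the regularity of $E_h$.

\begin{theorem}\label{matter}
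Assume (i)--(iii). If the model is completely gauge invariant on shell, there is an invertible local redefinition $\phi=\psi+F(h,\psi)$, with $F$ at least quadratic and $F(0,\psi)=0$, such that to all orders
\begin{equation}
\cL(h,\phi)=\cL(0,\psi)+\text{\rm divergence}. \label{decouple}
\end{equation}
Conversely, suppose that (\ref{decouple}) holds and that the matter model $\cL(0,\psi)$ has an energy-momentum tensor invariant on shell under all of its own gauge symmetries. Then $\cL$ is completely gauge invariant on shell.
\end{theorem}

\begin{proof}
We first show that $E_h\in\cI_\phi$. If not, there is a largest $j\ge1$ such that $E_h$ is congruent modulo $\cI_\phi$ to a series starting in degree $j$. Let $e$ be the degree $j$ part of that series. Since $j$ is maximal, $e$ is nonzero in the space $Q_j$ of degree $j$ polynomials modulo $\cI_0$. By Lemma \ref{key} and (ii), equation (\ref{lowest}) holds in $Q_j$.

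Fix $\nu$, and let $m$ be the number of components of $e$. Multiply (\ref{lowest}) by the adjugate of the $m\times m$ matrix $\partial_\nu-R^\dagger b_\nu(\partial)$. This gives $g(\partial)e=0$ in $Q_j$, where $g$ is the determinant. The polynomial $g$ is nonzero, because its lowest term is $(\partial_\nu)^m$.

If $j=1$, then by (i) we may take $e$ to depend on $h$ alone, and $g(\partial)e\in\cI_0$ forces $e=0$.

If $j\ge2$, then $Q_j=\Sym^jQ_1$ embeds in $Q_1^{\otimes j}$, where $g(\partial)$ acts as $g(p_1+\dots+p_j)$. Over $\bC$, the module $Q_1$ has finitely many associated primes, so each is invariant under the connected complex Lorentz group. The variety of each is thus the whole space, a quadric $p^2=\text{const}$, or the origin. Condition (iii) excludes the origin. The associated varieties of $Q_1^{\otimes j}$ are products of $j$ of the others. A generic momentum is the sum of two complex momenta on any two given quadrics, so $g(p_1+\dots+p_j)$ vanishes identically on none of these products. It is therefore not a zero divisor, and again $e=0$. This contradiction proves that $E_h\in\cI_\phi$.

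Using (ii) to subtract lowest terms one degree at a time, we obtain $E_h=\mathcal AE_\phi$. Here $\mathcal A$ is a differential operator of finite order in each field degree. By (i) and (ii), $E_h$ has no linear part, so the coefficients of $\mathcal A$ can be taken to vanish at $\Phi=0$. Now solve
\[
\frac{d\phi_\tau}{d\tau}=-\mathcal A^\dagger[\tau h,\phi_\tau]\,h,\qquad\phi_0=\psi .
\]
The right side is at least quadratic in the fields. The equation can thus be solved degree by degree, and the map $\psi\mapsto\phi_1$ is invertible and has the stated form. Up to divergences,
\[
\frac{d}{d\tau}\cL(\tau h,\phi_\tau)=h\cdot\mathcal AE_\phi-(\mathcal A^\dagger h)\cdot E_\phi=0 .
\]
Integrating from $0$ to $1$ gives (\ref{decouple}).

For the converse, let $T_0$ be the given tensor of the matter model, evaluated on $\psi(h,\phi)$. Since the redefinition is invertible, the Euler-Lagrange expressions $E_\psi$ of $\cL(0,\psi)$ generate $\cI$. By the chain rule, $E_\psi\cdot\partial_\nu\psi$ and $E\cdot\partial_\nu\Phi$ differ by the divergence of an element of $\cI$. So $T_0-T_C$ is an element of $\cI$ plus an identically conserved current, and $T_0$ has the form (\ref{emt}). By (\ref{decouple}), the variation $\delta_\xi\psi$ changes $\cL(0,\psi)$ by a divergence for arbitrary $\xi$ and $h$. It is therefore a gauge symmetry of the matter model, and $\delta_\xi T_0$ vanishes on shell.
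\end{proof}

As an example, couple a Klein-Gordon field to the linearized Gauss-Bonnet density through $\phi\,\cL_{00}$, with $s=2$ and $D\ge4$. Then $E_h$ contains the Weyl tensor contracted with $\partial_\mu\partial_\nu\phi$. This term does not vanish by the Klein-Gordon equation, so the model is not completely gauge invariant, even on shell.

\section{Conclusions}

For potentials with at least two columns, the completely gauge invariant Lagrangians are the Lovelock densities (\ref{lovelock}), up to divergences of invariants. This holds at every derivative order and every degree of interaction. None of these models has a nontrivial equation of motion. In particular, the square of the spin-$s$ curvature, considered in \cite{B2} as the analogue of the Maxwell Lagrangian, is not completely gauge invariant for any $s\ge2$. Matter satisfying (i)--(iii) does not help, since its couplings to the potentials can be redefined away.

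The cases raised at the end of \cite{BK} are settled for symmetric potentials. For $N>M\ge2$ the models are divergences of gauge invariant vectors. For $N=M=s$ and $D\ge4$ the parity even models are (\ref{Lij}), and the model is unique only for $s=2$ and $s=3$. By (\ref{trace}), their tensors (\ref{Tij}) are nonzero for $D>4$. They are superpotentials, but never with a gauge invariant $U$, since they contain no derivatives of curvatures. In $D=4$, the nonlinear part of every identically conserved invariant tensor is a superpotential with invariant $U$. This extends the vanishing of the Gauss-Bonnet tensor to all Young diagrams and all derivative orders.

The results concern undeformed gauge transformations without trace constraints, and Lagrangians that have a power series expansion about zero field. Within this class, electrodynamics and linearized Gauss-Bonnet gravity satisfy the same constraint (\ref{constraint}) for different reasons. The constraint is an identity when the field strength has one derivative, and it forces the equation of motion to vanish when the field strength has more.

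\end{document}
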